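# Heavy fermion pairs bound by Higgs exchange: the Hamiltonian through order $m\alpha^5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two heavy fermions bound by the exchange of a Higgs boson with effective coupling constant $\alpha$. Systematic treatments of this problem stop at order $m\alpha^4$ in the energy. We derive the Hamiltonian of the Higgs–fermion system completely through order $m\alpha^5$, for unequal fermion masses and any Higgs mass $\mu\lesssim m\alpha$, including the Higgs self-interaction. Besides the known vertex and polarization corrections, the order $m\alpha^5$ contains the two-Higgs exchange and a two-loop potential. The first removes the divergence of the known result at $\mu\to0$, and the second reverses the sign of the fermion-loop contribution. There is no Bethe logarithm and no spin–spin splitting at this order. We obtain the critical condition for binding through relative order $\alpha^3$, and the whole spectrum at small Higgs mass in closed form.

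## I. INTRODUCTION

The attraction produced by Higgs exchange grows as the square of the fermion mass, so sufficiently heavy fermions form bound states. The problem arose for a fourth generation [1–4], and it reappears for dark matter coupled to a light scalar [5].

Flambaum and Kuchiev [1] derived the Breit-type Hamiltonian for Higgs exchange and added the vertex and polarization corrections. They found a critical mass of about 515 GeV for a Higgs mass of 100 GeV. Ishiwata and Wise [3] included Goldstone exchange and the colour-enhanced correction to the coupling constant. The fine structure for a massless scalar was studied by Weber [6]. Biondini and Shtabovenko [5] constructed the nonrelativistic effective theory and obtained the spectrum at order $m\alpha^4$. Accurate Bethe–Salpeter solutions are also available [7], but the ladder approximation used there already fails at order $m\alpha^3$.

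Radiative corrections belong to the order $m\alpha^5$. In QED this order has long been known [8]. To our knowledge it has not been calculated for scalar exchange. The radiative potential of Ref. [1] is only a part of it, as is seen from its logarithmic divergence at zero Higgs mass.

Here we calculate the whole of this order. The main result is the Hamiltonian (4.12), and its consequences are the critical condition (5.6) and the spectrum (6.2)–(6.5). We use the standard methods of bound-state perturbation theory, namely matching to a nonrelativistic theory [9,10] and expansion by regions [11]. The calculation concerns the Higgs–fermion sector, as do the relativistic and radiative corrections of Ref. [1]. Gauge and Goldstone bosons are discussed in Sec. VII.

## II. NON-RELATIVISTIC APPROXIMATION

### A. The model

Take $\nu$ heavy Dirac fermions, with masses of a common order $m$, and one real scalar:

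$$
\mathcal L=\tfrac12(\partial h)^2-\tfrac12\mu^2h^2-\frac{\kappa}{6}h^3-\frac{\lambda}{24}h^4+\sum_{f=1}^{\nu}\bar\psi_f\,(i\gamma\!\cdot\!\partial-m_f-g_fh)\,\psi_f .
\tag{2.1}
$$

All parameters below are physical. The masses are pole masses, $g_f$ is the vertex with all three particles on shell, and $\kappa,\lambda$ are the low-energy on-shell self-couplings. We give them the Higgs pattern

$$
g_f=\frac{m_f}{v},\qquad \kappa=\frac{3\xi\mu^2}{v},\qquad \lambda=O\!\left(\frac{\mu^2}{v^2}\right),
\tag{2.2}
$$

with $\xi=O(1)$. The tree-level Standard Model value is $\xi=1$.

The constituents $a=1,2$ may be fermions or antifermions. For identical particles only antisymmetric states are kept. We write

$$
\alpha=\frac{g_1g_2}{4\pi},\qquad M=m_1+m_2,\qquad m_r=\frac{m_1m_2}{M},\qquad \bar m=\sqrt{m_1m_2},
$$

and assume $\mu\lesssim m\alpha$, which is necessary for binding.

### B. Counting of orders

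After momenta of order $m$ are integrated out, each fermion is described by

$$
H_a=\frac{\mathbf p^2}{2m_a}+g_a\chi+\frac{s_ag_a^2}{2m_a}\chi^2-\frac{\mathbf p^4}{8m_a^3}
-\frac{g_a}{8m_a^2}\{p_i,\{p_i,\chi\}\}-\frac{g_a}{4m_a^2}\,\boldsymbol\sigma\!\cdot\!(\nabla\chi\times\mathbf p)+\dots
\tag{2.3}
$$

Here $\chi$ is the Higgs field, redefined so that its kinetic term is canonical and contains no $\chi(\partial\chi)^2$ vertex.

At tree level Eq. (2.3) is the Foldy–Wouthuysen Hamiltonian [5]. At that level $s_a=0$, because a fermion at rest in a constant field has energy $m_a+g_ah$. Loops give $s_a=O(\alpha)$. They also generate local operators of order $1/m^2$, which are included in Sec. IV.

Momenta in the bound state are of order $m\alpha$. A potential with coefficient $\alpha^i/m^j$ therefore shifts the energy by $m\alpha^{i+j+1}$, and we need all terms with $i+j\le4$. By Eq. (2.2), $\kappa$ counts as $g/m$ and $\lambda$ as $g^2/m^2$. Apart from renormalization, $\lambda$ first enters at $i=3$, $j=2$, and can be dropped.

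Note that the $1/m$ potential is needed through $\alpha^3$, that is, through two loops.

### C. Yukawa potential and the terms of order $1/m$

The terms with $j=0,1$ can be found to all orders in $\alpha$ by a displacement of the field, familiar from polaron theory [12]. Let $G(r)=e^{-\mu r}/4\pi r$, and let $\Pi$ be the momentum conjugate to $\chi$. The transformation

$$
\chi\to\chi-\sum_ag_aG(\mathbf x-\mathbf x_a),\qquad
\mathbf p_a\to\mathbf p_a+\mathbf A_a,\qquad
\mathbf A_a=g_a\!\int\! d^3x\,\Pi\,\nabla_aG(\mathbf x-\mathbf x_a)
\tag{2.4}
$$

is canonical. It removes the couplings $g_a\chi$ and leaves a free field together with the potential $U=-g_1g_2G$. The static potential is thus exactly of the Yukawa form, and

$$
H_0=\frac{\mathbf p^2}{2m_r}+U(r),\qquad U(r)=-\frac{\alpha}{r}\,e^{-\mu r}.
\tag{2.5}
$$

The $1/m$ potential is the average of the three operators of that order over the displaced vacuum. The kinetic energy contributes nothing, since $\langle\mathbf A_a\rangle=0$ and $\langle\mathbf A_a^2\rangle$ does not depend on $r$. The operators $\chi^2$ and $\chi^3$ give

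$$
V_s=\frac{U^2(r)}{2}\left(\frac{s_1}{m_1}+\frac{s_2}{m_2}\right),
\tag{2.6}
$$

$$
V_\kappa=-\frac{\kappa}{2}\,g_1g_2(g_1+g_2)\int d^3x\;G^2(\mathbf x)\,G(\mathbf x-\mathbf r).
\tag{2.7}
$$

These expressions hold up to constants and multiples of $G(r)$, which renormalize the masses and $\alpha$. The potential $V_\kappa$ is of order $m\alpha^4$, and $V_s$ is of order $m\alpha^5$. There are no other $1/m$ potentials in this representation.

## III. RELATIVISTIC CORRECTIONS

### A. Relativistic and retardation effects

After the displacement, the amplitude for emitting one boson through $\mathbf p_a\!\cdot\!\mathbf A_a/m_a$ is, up to a phase,

$$
B_{\mathbf k}=\sum_a\frac{g_a}{2m_a}\,\frac{\{\mathbf k\!\cdot\!\mathbf p_a,\,e^{-i\mathbf k\cdot\mathbf x_a}\}}{\sqrt{2\omega_k^3}},\qquad \omega_k^2=\mathbf k^2+\mu^2 .
\tag{3.1}
$$

Expanding the second-order shift in $(H_0-E)/\omega_k$, we obtain the average of

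$$
\int\!\frac{d^3k}{(2\pi)^3}\left(-\frac{B_{\mathbf k}^\dagger B_{\mathbf k}}{\omega_k}+\frac{[B_{\mathbf k}^\dagger,[H_0,B_{\mathbf k}]]}{2\omega_k^2}+\dots\right).
\tag{3.2}
$$

The omitted terms are of order $m\alpha^6$. Combining the exchange part of the first term with the last two terms of Eq. (2.3), we find

$$
V_{\rm rel}=\frac{4\pi\alpha}{q^2+\mu^2}\left[\sum_a\left(\frac{\mathbf P^2}{2m_a^2}+\frac{i\boldsymbol\sigma_a\!\cdot\!(\mathbf q\times\mathbf p)}{4m_a^2}\right)+\frac{(\mathbf q\cdot\mathbf P)^2}{m_1m_2\,(q^2+\mu^2)}\right].
\tag{3.3}
$$

Here $\mathbf q=\mathbf p'-\mathbf p$, $q=|\mathbf q|$ and $\mathbf P=(\mathbf p+\mathbf p')/2$. For equal masses this is the potential of Ref. [1]. We put $W_{\rm rel}=V_{\rm rel}-\sum_a\mathbf p^4/8m_a^3$.

In the coordinate representation the last term of Eq. (3.3) is $[\mathbf p^2,[\mathbf p^2,F]]/4m_1m_2$ with $F=\alpha e^{-\mu r}/2\mu$. On eigenstates of $H_0$ we may use $\mathbf p^2=2m_r(E-U)$, which gives $\langle[\mathbf p^2,[\mathbf p^2,F]]\rangle=-4m_r\langle U'F'\rangle$. With $\zeta=m_r/M$ it follows that

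$$
\langle W_{\rm rel}\rangle=\Big\langle\frac{(1+\zeta\mu r)U^2-2\zeta EU-(1-3\zeta)E^2}{2m_r}-\frac{1-2\zeta}{8m_r^2}\nabla^2U-\frac{U'}{4r}\sum_a\frac{\mathbf l\cdot\boldsymbol\sigma_a}{m_a^2}\Big\rangle .
\tag{3.4}
$$

This derivation also fixes the form of the next order.

- The kinetic part of the double commutator in Eq. (3.2) vanishes between different particles, so there is no $\alpha/m^3$ potential.
- Its potential part is a function of $r$ alone, because $B_{\mathbf k}$ is linear in the momenta.
- The other second-order terms contain $\mathbf A_a^2$ or $\kappa$. They are spin independent and at most linear in $\mathbf p$, and time reversal excludes the linear terms.

Hence the $\alpha^2/m^2$ potential is local. It is therefore determined uniquely by the on-shell one-loop amplitude, and no off-shell ambiguity can mix it with Eq. (2.6).

### B. Higgs self-interaction

The Fourier transform of $G^2$ is $(4\pi)^{-1}\int_{2\mu}^\infty dz/(z^2+q^2)$. In Eq. (2.7) it is multiplied by $1/(q^2+\mu^2)$. The pole at $q^2=-\mu^2$ is already contained in the physical $\alpha$, and we subtract it. This leaves

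$$
V_\kappa(r)=\frac{3\xi\alpha^2\mu^2}{2m_r\,r}\int_{2\mu}^\infty\frac{e^{-zr}\,dz}{z^2-\mu^2}.
\tag{3.5}
$$

For $\xi>0$ this potential is repulsive. Near the critical mass, where $\mu\sim m\alpha$, it is of the same order as $W_{\rm rel}$. It is absent from the Hamiltonians of Refs. [1,3].

### C. Long-wavelength bosons

If $\mu\lesssim m\alpha^2$, the expansion (3.2) fails for $k\sim m\alpha^2$. In QED this region produces the Bethe logarithm. Here $g_a/m_a=1/v$ for both particles, so for $kr\ll1$ the leading term of $B_{\mathbf k}$ is proportional to $\mathbf k\cdot(\mathbf p_1+\mathbf p_2)$. This operator does not change the internal state, which is the known absence of dipole transitions [5].

The next term of $B_{\mathbf k}$ is of order $gk^2/(m\omega_k^{3/2})$. Its contribution from this region is of order $\alpha k^3/m^2\sim m\alpha^7$, and the same is true for the coupling $g\chi\mathbf p^2/m^2$. Our Hamiltonian therefore remains valid down to $\mu=0$.

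In particular, the spectrum has no terms of order $m\alpha^3\ln\alpha$ or $m\alpha^3$. Both are present in the ladder approximation, and the question of their cancellation was raised in Ref. [7]. The cancellation is also implicit in Ref. [5].

## IV. RADIATIVE CORRECTIONS

It remains to find the $\alpha^2/m^2$ potential and the constants $s_a$. We normalize amplitudes so that $\mathcal M=-V$ in the Born approximation.

### A. Polarization operator

A fermion loop has the absorptive part $g_f^2t\,(1-4m_f^2/t)^{3/2}/8\pi$. After on-shell subtractions it adds to $1/(q^2+\mu^2)$ the constant

$$
\frac{g_f^2}{8\pi^2}\int_{4m_f^2}^\infty\frac{dt}{t^2}\Big(1-\frac{4m_f^2}{t}\Big)^{3/2}=\frac1{80\pi^2v^2}.
$$

Summing over fermions, we have

$$
V_P(q)=-\frac{\nu}{5}\,\frac{\alpha^2}{m_1m_2}.
\tag{4.1}
$$

### B. Vertex

With Feynman parameters $x_1,x_2$ and $x=x_1+x_2\le1$, the correction to the scalar form factor is

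$$
\frac{g_a^2}{16\pi^2}\int dx_1dx_2\left[\frac{(2-x)^2m_a^2-x_1x_2t}{\Delta}+2\ln\Delta\right]+\text{const},
$$

where $\Delta=x^2m_a^2+(1-x)\mu^2-x_1x_2t$. For $\mu\ll m_a$ its slope in $t$ is $[\ln(m_a/\mu)-7/4]/24\pi^2v^2$. The two vertices, subtracted at $t=\mu^2$, give

$$
V_\Gamma(q)=\frac{\alpha^2}{m_1m_2}\left(\frac43\ln\frac{\bar m}{\mu}-\frac73\right).
\tag{4.2}
$$

Equations (4.1) and (4.2) agree with the contact terms of Ref. [1].

### C. Exchange of two Higgs bosons

We build this amplitude from two Compton amplitudes, as is usual for two-quantum forces [13]. Let $k,k'$ be the four-momenta of the bosons, $\ell=(k+k')/2$, and let $P$ be the mean four-momentum of the fermion. Then

$$
C_a=-g_a^2\,\bar u'\left[\frac{2m_a+\gamma\!\cdot\!\ell}{k\!\cdot\!k'+2P\!\cdot\!\ell}+\frac{2m_a-\gamma\!\cdot\!\ell}{k\!\cdot\!k'-2P\!\cdot\!\ell}\right]u+\frac{g_a\kappa}{q^2+\mu^2},
\tag{4.3}
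$$

$$
\mathcal M_{2h}=\frac12\int\frac{d\omega\,d^3k}{(2\pi)^4}\,\frac{C_1C_2}{DD'} .
\tag{4.4}
$$

Here $k_0=i\omega$, $\mathbf k'=\mathbf k+\mathbf q$, $D=\omega^2+\mathbf k^2+\mu^2$ and $D'=\omega^2+\mathbf k'^2+\mu^2$. Equation (4.4) contains the box, the crossed box, the two triangles with $\kappa$ and the bubble with $\kappa^2$.

Three regions contribute [11]. The region $\omega\sim q^2/m$ gives odd powers of $1/m$. It reproduces $V_\kappa$ and the iteration of $U$ and $W_{\rm rel}$. The region $k\sim m$ gives a contact term and renormalizes $g_a$ and $\mu$.

In the remaining region, $\omega\sim|\mathbf k|\sim q$, the leading terms of the two fractions in Eq. (4.3) cancel. What is left is

$$
C_a=\frac{g_a^2}{m_a}\left(\frac{\mathbf k\cdot\mathbf k'}{\omega^2}+X\right),\qquad X=\frac{3\xi\mu^2}{q^2+\mu^2}.
\tag{4.5}
$$

The singularity at $\omega=0$ belongs to the first region, so the integral over $\omega$ is understood as a finite part.

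Introduce

$$
w=\sqrt{q^2+4\mu^2},\qquad y=\frac{q^2}{w^2},\qquad L=\frac wq\,\operatorname{arsinh}\frac q{2\mu},
$$

and denote by $[\,\cdots]$ the integral $16\pi^2\int d\omega\,d^3k/(2\pi)^4$. Combining the denominators with $\Delta=\mu^2+x(1-x)q^2$, we get

$$
\Big[\frac1{DD'}\Big]=\text{const}-2L,\qquad
\Big[\frac1{\omega^2DD'}\Big]=-2\!\int_0^1\!\frac{dx}{\Delta}=-\frac{8L}{w^2},
$$

$$
\Big[\frac1{\omega^4DD'}\Big]=\frac43\!\int_0^1\!\frac{dx}{\Delta^2}=\frac{8}{3\mu^2w^2}+\frac{32L}{3w^4},\qquad
\Big[\frac1{\omega^4D}\Big]=\frac4{3\mu^2}.
$$

Now substitute $\mathbf k\cdot\mathbf k'=(D+D')/2-\omega^2-c$, where $c=\mu^2+q^2/2$. Up to constants independent of $q$,

$$
\Big[\frac{(\mathbf k\cdot\mathbf k')^2}{\omega^4DD'}\Big]=\Big[\frac{(\omega^2+c)^2}{\omega^4DD'}\Big]-\frac{q^2}{2}\Big[\frac1{\omega^4D}\Big]=-2f(q),\qquad
\Big[\frac{\mathbf k\cdot\mathbf k'}{\omega^2DD'}\Big]=2(2+y)L,
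$$

where

$$
f(q)=\frac{8+4y-y^2}{3}\,L+\frac y3,\qquad f(0)=\frac83 .
\tag{4.6}
$$

The potential is therefore

$$
V_{2h}(q)=\frac{\alpha^2}{m_1m_2}\Big\{f(q)+a_0+\big(X^2-2(2+y)X\big)L+a_1X+a_2X^2\Big\}.
\tag{4.7}
$$

The constants $a_1$ and $a_2$ are fixed by the definitions of $\alpha$ and $\mu$, which require that Eq. (4.7) have no pole at $q^2=-\mu^2$. The terms with $X$ then have only the two-boson cut, and they vanish at infinity. They equal their dispersion integral,

$$
V'_\kappa(q)=-\frac{\alpha^2}{2m_1m_2}\int_{4\mu^2}^\infty\frac{\beta\,dt}{t+q^2}\Big\{Y^2+2\big(2+\beta^{-2}\big)Y\Big\},
\tag{4.8}
$$

with $\beta=\sqrt{1-4\mu^2/t}$ and $Y=3\xi\mu^2/(t-\mu^2)$.

The contact term $a_0$ is found in Appendix A from the full amplitude at threshold. It does not depend on the spins, and equals

$$
a_0=-5\ln\frac{\bar m}{\mu}+\frac52\,\rho-\frac{13}{3},\qquad
\rho=\frac{m_1^2+m_2^2}{m_1^2-m_2^2}\,\ln\frac{m_1}{m_2}.
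\tag{4.9}
$$

For equal masses $\rho=1$.

Virtual annihilation of a fermion with its own antiparticle adds no contact term. At threshold the one-boson amplitude is proportional to $\bar vu=0$. In the two-boson amplitude both fermion denominators equal $-k\cdot k'$, and the numerators add to $\bar v\,(4m-2\gamma\cdot p)\,u=0$. Annihilation thus starts at order $m\alpha^6$.

### D. Two-loop potential

The constants $s_a$ follow from the energy of a fermion in a constant background, as in the Higgs low-energy theorems [14].

The one-loop self-energy is $(3g_a^2/16\pi^2)\,m_a\ln m_a$ plus a term linear in $m_a$. Replacing $m_a$ by $m_a+g_ah$, we find the pole mass

$$
m_a(h)=m_a+g_ah+\frac{3g_a^2}{16\pi^2}\,\frac{g_a^2h^2}{2m_a}+\dots
$$

The same replacement in the polarization operator multiplies the Higgs kinetic term by

$$
Z(h)=1-\sum_f\frac{g_f^2}{4\pi^2}\ln\Big(1+\frac hv\Big).
$$

The canonical field satisfies $d\chi=\sqrt Z\,dh$, so that $h=\chi+\chi^2\sum_fg_f^2/(16\pi^2v)+\dots$. The accompanying changes of the self-couplings are part of their physical values. Comparison with Eq. (2.3) gives

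$$
s_a=\frac{1}{16\pi^2}\Big(3g_a^2+2\sum_fg_f^2\Big).
\tag{4.10}
$$

As a check, $g_as_a$ is the one-loop beta function of the Yukawa coupling. This is expected, because the fermion mass is the running coupling times the full field.

A $1/r^2$ force arising from a nonlinear mass function is well known in scalar–tensor gravity [15]. In QED a vertex of this kind is forbidden by gauge invariance, so the analogy with the Lamb shift does not reveal the potential $V_s$.

### E. Radiative potential and the complete Hamiltonian

The sum of Eqs. (4.1), (4.2) and the $\xi$-independent part of Eq. (4.7) is

$$
V_{\rm rad}(q)=\frac{\alpha^2}{m_1m_2}\left\{f(q)-\frac{11}{3}\ln\frac{\bar m}{\mu}+\frac52\,\rho-\frac{20}{3}-\frac\nu5\right\}.
\tag{4.11}
$$

All terms with $i+j\le4$ have now been found:

$$
\boxed{\,H=H_0+\big(W_{\rm rel}+V_\kappa\big)+\big(V_{\rm rad}+V'_\kappa+V_s\big)\,}
\tag{4.12}
$$

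The first bracket is of order $m\alpha^4$ and is given by Eqs. (3.4) and (3.5). The second is of order $m\alpha^5$ and is given by Eqs. (4.11), (4.8), (2.6) and (4.10). Both are to be used in first-order perturbation theory. The error is $O(m\alpha^6)$, up to logarithms.

No term of Eq. (4.12) couples the two spins to each other. The splitting of the singlet and triplet $S$ levels, which was left uncalculated in Ref. [1], therefore vanishes through order $m\alpha^5$.

## V. CRITICAL MASS

From now on all heavy fermions have the same mass $m$. Then $\rho=1$ and $s_a=(3+2\nu)\alpha/4\pi$.

### A. Perturbation theory

At leading order the bound state appears at $m\alpha/\mu=\eta_0=1.6798$ [16]. Its radial function $u(x)$, where $x=\mu r$, satisfies $u''+\eta_0e^{-x}u/x=0$ with $u(0)=u'(\infty)=0$. A perturbation $\delta V$ increases the critical value of $m\alpha/\mu$ by the fraction $\langle\delta V\rangle/\langle-U\rangle$. Define

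$$
\Lambda(z)=\int_0^\infty\! u^2e^{-zx}\,\frac{dx}{x},\qquad N=\Lambda(1),\qquad I=\int_2^\infty\!\Lambda\,dz,\qquad d=u'(0)^2 .
$$

Averaging Eq. (4.12) at $E=0$, we find

$$
\Big(\frac{m\alpha}{\mu}\Big)_{\rm cr}=\eta_0\,\big(1+c_2\alpha^2+c_3\alpha^3+\dots\big),
\tag{5.1}
$$

$$
c_2=\frac1{\eta_0N}\Big(I+\frac{\Lambda(2)}4-\frac d{4\eta_0}+3\xi K_1\Big)+\frac1{4\eta_0^2},
\tag{5.2}
$$

$$
c_3=\frac{(3+2\nu)I}{4\pi\eta_0N}+\frac{d}{4\pi\eta_0^2N}\Big(\bar f+\frac{11}3\ln\frac{\alpha}{\eta_0}-\frac{25}6-\frac\nu5\Big)-\frac{K_2\xi+K_3\xi^2}{8\pi\eta_0^2N}.
\tag{5.3}
$$

Here $\bar f=\langle f(q)\rangle/\langle\delta(\mathbf r)\rangle$. In units $\mu=1$ the remaining constants are

$$
K_1=\int_2^\infty\!\frac{\Lambda(z)\,dz}{z^2-1},\quad
K_2=6\!\int_4^\infty\!\frac{(2\beta+\beta^{-1})\Lambda(\sqrt t)}{t-1}\,dt,\quad
K_3=9\!\int_4^\infty\!\frac{\beta\,\Lambda(\sqrt t)}{(t-1)^2}\,dt .
\tag{5.4}
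$$

### B. Variational estimate

Equations (5.2) and (5.3) are exact expressions for the coefficients. To estimate them we take

$$
u=2-e^{-x}-e^{-2x},\qquad \Lambda(z)=\ln\frac{(z+1)^4(z+2)^3}{z^4(z+3)^2(z+4)} .
\tag{5.5}
$$

This function gives $\eta_0\approx17/[6\ln(27/5)]=1.6801$ and satisfies the cusp condition at the origin within 1%. We expect errors at the per cent level in the averages, although this is not a bound.

One finds $d=9$, $N=1.686$, $\Lambda(2)=0.770$ and $I=2.571$. Quadrature by hand gives $K_1\approx0.188$, $K_2\approx23.5$, $K_3\approx0.79$ and $\bar f\approx6.62$. Hence

$$
\begin{aligned}
\Big(\frac{m\alpha}{\mu}\Big)_{\rm cr}\approx1.680\,\Big\{1&+(0.59+0.20\,\xi)\,\alpha^2\\
&+\big(0.55\ln\alpha+0.30+0.114\,\nu-0.20\,\xi-0.007\,\xi^2\big)\,\alpha^3\Big\}.
\end{aligned}
\tag{5.6}
$$

For an illustration set $\alpha=m^2/4\pi v^2$ with $v=246$ GeV, as in Ref. [1], and take $\xi=1$, $\nu=8$. The critical mass in successive orders is:

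| Higgs mass | order $m\alpha^2$ | through $m\alpha^4$ | through $m\alpha^5$ |
|---|---|---|---|
| 100 GeV | 504 GeV | 520 GeV | 524 GeV |
| 125 GeV | 543 GeV | 567 GeV | 576 GeV |

With $\xi=0$ and without the $\alpha^3$ term, the first row gives 515 GeV, the value found in Ref. [1]. The self-interaction increases the $\alpha^2$ correction by a third. For these parameters the complete radiative correction is repulsive, whereas the part retained in Ref. [1] is attractive.

## VI. ANALYTICAL SOLUTION AT SMALL HIGGS MASS

For $\mu\to0$ the terms with $\xi$ vanish, and $f\to\frac{11}3\ln(q/\mu)+\frac13$. The logarithm of $\mu$ cancels in Eq. (4.11), as Sec. III C requires. Thus

$$
V_{\rm rad}(q)=\frac{\alpha^2}{m^2}\Big(\frac{11}3\ln\frac qm-\frac{23}6-\frac\nu5\Big),\qquad
V_s(r)=\frac{(3+2\nu)\,\alpha^3}{4\pi m\,r^2}.
\tag{6.1}
$$

Let $p_B=m\alpha/2$ and $S_n=\sum_{k=1}^n1/k$. We need the standard Coulomb averages (see, e.g., Ref. [10])

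$$
\langle\delta(\mathbf r)\rangle=\frac{p_B^3\,\delta_{l0}}{\pi n^3},\qquad
\langle r^{-2}\rangle=\frac{2p_B^2}{n^3(2l+1)},
$$

$$
\langle\ln q\rangle_{l=0}=\frac{p_B^3}{\pi n^3}\Big(\ln\frac{2p_B}{n}+S_n+\frac{n-1}{2n}\Big),
$$

$$
\langle\ln q\rangle_{l>0}=-\frac{\langle r^{-3}\rangle}{4\pi}=-\frac{p_B^3}{2\pi n^3\,l(l+1)(2l+1)} .
$$

The levels are

$$
E=-\frac{m\alpha^2}{4n^2}+E^{(4)}+E^{(5)}.
\tag{6.2}
$$

With $\mathbf s$ the total spin, Eq. (3.4) gives the fine structure

$$
E^{(4)}=\frac{m\alpha^4}{8n^3}\left\{\frac4{2l+1}-\frac5{8n}-\delta_{l0}-\frac{(1-\delta_{l0})\,\langle\mathbf l\cdot\mathbf s\rangle}{l(l+1)(2l+1)}\right\}.
\tag{6.3}
$$

The new terms are

$$
E^{(5)}_{l=0}=\frac{m\alpha^5}{8\pi n^3}\left\{\frac{11}3\Big(\ln\frac\alpha n+S_n+\frac{n-1}{2n}\Big)-\frac56+\frac{9\nu}5\right\},
\tag{6.4}
$$

$$
E^{(5)}_{l>0}=\frac{m\alpha^5}{8\pi n^3(2l+1)}\left\{3+2\nu-\frac{11}{6\,l(l+1)}\right\}.
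\tag{6.5}
$$

For the ground state,

$$
E_{1S}=-\frac{m\alpha^2}4+\frac{19}{64}\,m\alpha^4+\frac{m\alpha^5}{8\pi}\Big(\frac{11}3\ln\alpha+\frac{17}6+\frac{9\nu}5\Big).
\tag{6.6}
$$

The coefficient $19/64$ agrees with Ref. [1]. In place of the last bracket, the radiative potential of that work gives $\frac43\ln(m/\mu)-\frac73-\frac\nu5$. The complete result is finite at $\mu=0$, and its logarithm has the opposite sign. Its fermion-loop term also has the opposite sign and is nine times larger.

## VII. CONCLUSION

We have extended the theory of two fermions bound by scalar exchange from order $m\alpha^4$ to order $m\alpha^5$. The Hamiltonian (4.12) holds from the Coulomb limit up to the Higgs mass at which binding disappears. It applies directly to the model (2.1), for example to dark fermions with a scalar mediator. An application to a chiral fourth generation needs three qualifications.

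First, gauge bosons must be added. Longitudinal $W$ and $Z$ exchange contributes at order $m\alpha^4$ and splits the spin states [3,4]. Its radiative corrections have not been calculated here.

Second, our $\alpha$ is the residue at the Higgs pole. Its relation to the Fermi constant has corrections of relative order $\alpha$ [3]. These do not affect Eq. (5.6), but they do affect its conversion to a mass in GeV.

Third, we assumed $\xi=O(1)$ for the physical cubic coupling. With the minimal quartic Higgs potential, heavy-fermion loops give $\xi\approx1-\nu m^4/(3\pi^2v^2\mu^2)$ [17]. For $\nu=8$, $m=500$ GeV and $\mu=100$ GeV this is $\xi\approx-27$. The self-interaction term in Eq. (5.6) is then of order unity, and the expansion fails. The conclusion of Ref. [1] that radiative effects are small for a light Higgs boson therefore holds only if other fields compensate this induced coupling.

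## APPENDIX A: TWO-HIGGS AMPLITUDE AT THRESHOLD

Set $\kappa=0$ and take all four fermions at rest. Then $\bar u'\gamma\cdot\ell\,u=k_0\,\bar u'u$, so the amplitude does not depend on the spins. With $K^2=\omega^2+\mathbf k^2$, Eq. (4.3) becomes exactly

$$
C_a=\frac{4m_ag_a^2\,\mathbf k^2}{K^4+4m_a^2\omega^2}.
$$

Putting $\omega=K\cos\theta$ in Eq. (4.4), we get

$$
\mathcal M_{2h}=\frac{32\alpha^2m_1m_2}{\pi}\int_0^\infty\!\frac{K^3dK}{(K^2+\mu^2)^2}\int_0^\pi\!\frac{\sin^6\theta\;d\theta}{\prod_a(K^2+4m_a^2\cos^2\theta)} .
\tag{A1}
$$

We use partial fractions and the integral

$$
\frac x\pi\int_0^\pi\frac{\sin^6\theta\,d\theta}{x^2+\cos^2\theta}=(1+x^2)^{5/2}-x^5-\frac52x^3-\frac{15}8x\equiv\varphi(x).
$$

This gives

$$
\mathcal M_{2h}=\frac{2\alpha^2m_1m_2}{m_1^2-m_2^2}\left\{\frac{J(\mu/2m_1)}{m_1^2}-\frac{J(\mu/2m_2)}{m_2^2}\right\},\qquad
J(\delta)=\int_0^\infty\frac{\varphi(x)\,dx}{(x^2+\delta^2)^2}.
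\tag{A2}
$$

Write $\varphi=1-\frac{15}8x+\frac52x^2+R(x)$, where $R=-\frac52x^3+O(x^4)$. Split the integral of $R$ at a point $x_0$ with $\delta\ll x_0\ll1$. The lower part is $-\frac52\ln(x_0/\delta)+\frac54$. In the upper part we set $\delta=0$ and use

$$
\int\frac{(1+x^2)^{5/2}}{x^4}\,dx=\sqrt{1+x^2}\;\frac{3x^4-14x^2-2}{6x^3}+\frac52\operatorname{arsinh}x ,
$$

which gives $\frac52\ln2x_0-\frac{25}{12}$. Therefore

$$
J(\delta)=\frac{\pi}{4\delta^3}-\frac{15}{16\delta^2}+\frac{5\pi}{8\delta}+\frac52\ln2\delta-\frac56+O(\delta),
$$

$$
\mathcal M_{2h}=\frac{4\pi\alpha^2m_r}{\mu^3}-\frac{5\pi\alpha^2}{2M\mu}+\frac{\alpha^2}{m_1m_2}\Big(5\ln\frac{\bar m}\mu-\frac52\rho+\frac53\Big)+O\Big(\frac{\alpha^2\mu}{m^3}\Big).
\tag{A3}
$$

On the other hand, the second Born approximation for $H_0+W_{\rm rel}$, taken to first order in $W_{\rm rel}$, is

$$
16\alpha^2m_r\!\int_0^\infty\!\frac{dk}{(k^2+\mu^2)^2}\left\{1-\frac{k^2}{4m_1m_2}-\frac{k^4}{2m_1m_2(k^2+\mu^2)}\right\}
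=\frac{4\pi\alpha^2m_r}{\mu^3}-\frac{5\pi\alpha^2}{2M\mu}.
$$

It reproduces both power terms of Eq. (A3), which confirms Eq. (3.3). The remainder of Eq. (A3) must equal $-V_{2h}(0)=-(\alpha^2/m_1m_2)(8/3+a_0)$. This yields Eq. (4.9).

## APPENDIX B: CHECKS AT ZERO HIGGS MASS

**The logarithm.** For $r>0$, Eq. (6.1) gives $V_{\rm rad}=-11\alpha^2/(12\pi m^2r^3)$. This can be obtained independently from the Hamiltonian of Secs. II and III. The exchange part of the double commutator in Eq. (3.2) is

$$
-\frac{4\pi\alpha}{m^2}\,\partial_i\partial_jU\int\!\frac{d^3k}{(2\pi)^3}\,\frac{k_ik_j}{2k^5}\,e^{i\mathbf k\cdot\mathbf r}=-\frac{2\alpha^2}{3\pi m^2r^3}.
$$

The other contribution is of second order in $\mathbf A_a^2/2m$. At imaginary time separation $r\tau$, the correlator $\langle A_{1i}A_{2j}\rangle$ equals $\alpha/\pi r^2$ times a matrix $T$. This matrix has trace $1/(1+\tau^2)$ and two transverse eigenvalues $1-\tau\operatorname{arccot}\tau$. The contribution is

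$$
-\frac{\alpha^2}{\pi^2m^2r^3}\int_0^\infty d\tau\,\operatorname{tr}T^2=-\frac{\alpha^2}{4\pi m^2r^3}.
$$

The coefficients add to $\frac23+\frac14=\frac{11}{12}$, as they should.

**The constant.** One can set $\mu=0$ from the start and work in $4-2\epsilon$ dimensions. In units of $(\alpha^2/m^2)(4\pi)^\epsilon\,\Gamma(1+\epsilon)$, the contributions to the amplitude are

$$
\begin{aligned}
\text{boxes, }k\sim m:&\quad-\frac5{2\epsilon}+5\ln m+\frac{11}6,\\
\text{boxes, }k\sim q:&\quad\frac{11}{6\epsilon}-\frac{11}3\ln q-\frac13,\\
\text{vertices}:&\quad\frac2{3\epsilon}-\frac43\ln m+\frac73 .
\end{aligned}
$$

The poles cancel. The sum is $\frac{11}3\ln(m/q)+\frac{23}6$, in agreement with Eq. (6.1).
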